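# Binding and unbinding in bent waveguides coupled to a quantized field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a bend in a quantum waveguide still traps a particle when the particle is coupled to a massive quantized scalar field, and we show that in general it does not. For hard and soft guides there is a real analytic function $b$ such that, at coupling constant $g\neq0$, a guide bent by a small angle $\theta$ has a ground state if $b(g)\theta<0$ and has none if $b(g)\theta>0$. For narrow skew cross-sections, $b$ vanishes only on a discrete set. An arbitrarily weak coupling can therefore destroy curvature-induced bound states. For leaky wires and the Nelson field with Gaussian cut-off, we prove that every bend binds at every coupling.

## 1. Introduction

A quantum particle in an asymptotically straight tube of constant cross-section is trapped by any bend of the tube. This was found by Exner and Šeba [9] and by Goldstone and Jaffe [13]; see [6], and [3] for arbitrary cross-sections. Neither the size nor the direction of the bend matters. The same holds for leaky wires, that is, attractive $\delta$-potentials on planar curves [8]. For soft guides, where a potential channel replaces the walls, binding is known under various geometric assumptions [7, 11, 16].

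Much less is known when the particle interacts with a quantized field. The mathematical study was begun by Alvarez and Gouttenegre [1], who consider a planar soft guide and a massive Nelson field. They locate the bottom of the essential spectrum and derive an abstract sufficient condition for discrete spectrum. They leave open whether geometry-induced bound states exist, and they ask for an explicit geometric criterion.

Our first result gives such a criterion for weakly bent hard and soft guides. It is necessary as well as sufficient, and it does not require small coupling. It shows that the Goldstone–Jaffe theorem fails in the presence of the field. The reason is that the bare particle gains an energy of second order in the curvature, whereas the dressed particle is an extended object whose energy has a term of first order. That term does not vanish for narrow skew cross-sections, apart from a discrete set of couplings, and it is repulsive for one direction of bending. A dependence on the direction is known for mixed boundary conditions [5], biased leaky wires [10] and electromagnetic guides [2]. In our setting the field alone produces it.

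Our second result extends the theorem of Exner and Ichinose [8] on leaky wires to the coupled system, for bends of any size and all couplings.

For the first result we eliminate the bosons by a Schur complement. Euclidean invariance of the field and Combes–Thomas estimates [4] then show that bending is a localized perturbation of the resulting one-particle operator, although an infinite half of the guide is rotated. For the second result we expand in Gaussian path measures, as Mukherjee and Varadhan do for the polaron [22]. We combine this with monotonicity under contractions, an idea found in [8] and in Lieb's work on molecules [18].

*The plan of the paper is the following.* Section 2 contains the model and the results. Section 3 treats the straight guide. We prove the criterion in Section 4 and compute its coefficient in Section 5. Leaky wires are treated in Section 6. An appendix provides two skew cross-sections.

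## 2. The model and the main results

Let $d\in\{2,3\}$. We write $x=(s,y)\in\mathbb R\times\mathbb R^{d-1}$, $u=y_1$, and $k=(k_1,k_\perp)$. Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^d)$, with vacuum $\Omega$ and number operator $N$. We set
$$
\omega(k)=\sqrt{k^2+m^2},\qquad H_f=d\Gamma(\omega),\qquad \phi(x)=a(G_x)+a^*(G_x),\qquad G_x(k)=e^{-ik\cdot x}G(k).
$$
Here $m>0$, and $G\not\equiv0$ is real and radial with $(1+|k|)G\in L^2$. Every Euclidean motion $\mathsf E$ is implemented by a unitary operator on $\mathcal F$ that fixes $\Omega$, commutes with $H_f$, and transforms $\phi(x)$ into $\phi(\mathsf Ex)$.

A *cross-section* is a pair $(S,v)$ of one of three kinds.

- *Hard:* $S\subset\mathbb R^{d-1}$ is bounded, open and connected, and $v=0$.
- *Soft:* $S=\mathbb R^{d-1}$, $0\le v\in L^\infty$ has compact support, and $-\Delta-v$ has a negative eigenvalue.
- *Leaky:* $d=2$, $S=\mathbb R$, and $v=\alpha\delta_0$ with $\alpha>0$.

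Let $h=-\Delta_y-v$ on $L^2(S)$, with Dirichlet conditions. Its lowest eigenvalue is $e_0$, with normalized eigenfunction $\varphi_0>0$.

Let $\gamma$ be a unit-speed curve in the $(s,u)$-plane that is straight outside a bounded interval. Let $n$ be its tangent rotated by $\pi/2$, so that $\gamma''\cdot n$ is its curvature. The map $(s,u)\mapsto\gamma(s)+u\,n(s)$, which leaves $y_2$ unchanged, transports the hard tube $\mathbb R\times S$ or the soft potential $v$ along $\gamma$. The Hamiltonian is the form sum
$$
H_\gamma=-\Delta-V_\gamma+H_f+g\,\phi(x),\qquad g\in\mathbb R .
$$
In the hard case $V_\gamma=0$, and $\Delta$ is the Dirichlet Laplacian of the bent tube. In the soft case $V_\gamma$ is the transported potential; for $d=2$ this is the model of [1]. In the leaky case $V_\gamma$ is the form $\alpha\int\|\Psi(\gamma(s))\|^2ds$. We write $H_0$ for the straight guide and put
$$
E_\gamma=\inf\sigma(H_\gamma),\qquad \Sigma=\inf\sigma(H_0).
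$$

**Theorem 2.1 (Criterion for weak bends).** *For a hard or soft cross-section there is a real analytic function $b:\mathbb R\to\mathbb R$, depending only on $S$, $v$, $m$ and $G$, with the following property. Let $g\ne0$ and $b(g)\neq0$. Let $\kappa\in C_0^\infty(\mathbb R)$ with $\int\kappa=1$, and let $\gamma$ have curvature $\theta\kappa$. Then, for all sufficiently small $|\theta|$:*

*(i) If $b(g)\theta>0$, then $\sigma(H_\gamma)=[\Sigma,\infty)$, and $\Sigma$ is not an eigenvalue.*

*(ii) If $b(g)\theta<0$, then $E_\gamma<\Sigma$, and $E_\gamma$ is an isolated eigenvalue.*

Let $\bar y=\int y\,\varphi_0^2\,dy$ and $\bar u=\bar y_1$. The *skewness* of the cross-section is
$$
\mu=\int_S(u-\bar u)\,|y-\bar y|^2\,\varphi_0(y)^2\,dy .
$$

**Theorem 2.2 (Narrow guides).** *Let $b_\lambda$ be the function belonging to the cross-section $(\lambda S,\lambda^{-2}v(\cdot/\lambda))$. Then*
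$$
\lim_{\lambda\searrow0}\lambda^{-3}b_\lambda(0)=\mu\int\frac{G(k)^2\,k_1^2k_2^2}{(k_1^2+\omega(k))^2}\,dk .
$$

**Corollary 2.3 (Absence of binding).** *For every $m$ and $G$ there are a smooth soft cross-section if $d=2$, and a hard triangular one if $d=3$, with the following property. For every $g$ outside a discrete set, and in particular for every sufficiently small $g\ne0$, there are bent guides with no ground state and no discrete spectrum.*

*Proof.* Appendix A gives such cross-sections with $\mu\ne0$. For small $\lambda$ we have $b_\lambda(0)\neq0$ by Theorem 2.2, so the zeros of $b_\lambda$ are isolated. Now apply Theorem 2.1(i). ∎

**Theorem 2.4 (Leaky wires).** *Let the cross-section be leaky, and let $G(k)=\omega(k)^{-1/2}e^{-k^2/k_0^2}$ with $k_0>0$. Let $\gamma$ be piecewise $C^1$ and not a straight line, and assume $\gamma'(-\infty)\neq-\gamma'(\infty)$. Then, for all $\alpha>0$ and $g\in\mathbb R$, we have $E_\gamma<\Sigma$, and $E_\gamma$ is an isolated eigenvalue.*

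**Remark 2.5.** (i) For $g=0$, the hard guides of Theorem 2.1 have an eigenvalue below the threshold for both signs of $\theta$ [3].

(ii) If the cross-section is symmetric under $u\mapsto-u$, then $b\equiv0$ and Theorem 2.1 says nothing. We do not decide whether all symmetric hard or soft guides bind, and we do not treat large bends of hard or soft guides.

Below, $A[\psi]$ denotes the quadratic form of $A$. The constants $c,C>0$ may depend on $g$ and $\kappa$, but not on $\theta$.

## 3. The straight guide

The existence of a fiber ground state at zero momentum was shown for planar soft guides in [1]; for the polaron see [15, 23]. We need more precise information, for all three kinds of cross-section, so we give the proofs.

### 3.1. Fiber decomposition

Let $P_f=d\Gamma(k_1)$. Conjugation by $e^{isP_f}$ and a Fourier transform in $s$ decompose $H_0$ into the operators
$$
H(p)=(p-P_f)^2+h+H_f+g\,\phi(0,y),\qquad p\in\mathbb R,
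$$
on $L^2(S)\otimes\mathcal F$. Put $E(p)=\inf\sigma(H(p))$. Since $E(p)-p^2$ is concave, $E$ is continuous, and $\Sigma=\inf_pE(p)$.

We use the standard Feynman–Kac formula for the Nelson model [20]. Let $X$ be Brownian motion with generator $\Delta$, and let $Y_T\geq0$ be the Feynman–Kac weight of the guide (killing, potential or local time). For $\Psi=\psi\otimes\operatorname{Exp}(f)$, with $\operatorname{Exp}(f)$ an exponential vector,
$$
\langle\Psi,e^{-TH_0}\Psi\rangle=\int dx\;\mathbb E_x\Big[\overline{\psi(X_0)}\,\psi(X_T)\,Y_T\,e^{\mathcal W_T+\mathcal R_T}\Big],\tag{3.1}
$$
where
$$
\mathcal W_T=g^2\!\!\iint\limits_{0<t<t'<T}\!\!W(t'-t,X_{t'}-X_t)\,dt\,dt',\qquad W(t,x)=\int G(k)^2e^{-t\omega(k)}e^{ik\cdot x}dk .
$$
The boundary term $\mathcal R_T$ vanishes for $f=0$, and it is bounded uniformly in $T$ and in the path. All this holds for any dispersion relation with a positive lower bound. We also use that $e^{-tH(0)}$ is positivity improving in the Schrödinger representation of $\mathcal F$, in which $\Omega=1$ [15, 20].

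The next lemma is a bound of McBryan–Spencer type [21].

**Lemma 3.1.** *We have $E(0)=\Sigma$ and $E(p)\ge\Sigma+c\min\{p^2,|p|\}$. In particular, $\sigma(H_0)=[\Sigma,\infty)$.*

*Proof.* Let $|\beta|\le1/2$. The operator $H_0-\beta(-i\partial_s+P_f)$ has fibers $H(p)-\beta p$. It is unitarily equivalent to $H^\beta-\beta^2/4$, where $H^\beta$ is $H_0$ with $\omega$ replaced by $\omega-\beta k_1\ge\omega/2$. The pair potential $W^\beta$ of $H^\beta$ satisfies
$$
\operatorname{Re}W^\beta(t,x)=\int G^2e^{-t\omega}\cosh(\beta k_1t)\cos(k\cdot x)\,dk .
$$
Hence
$$
\int_0^\infty\sup_x|\operatorname{Re}W^\beta-W|\,dt\le\int G^2\Big(\frac{\omega}{\omega^2-\beta^2k_1^2}-\frac1\omega\Big)dk\le C\beta^2 .
$$
Taking absolute values in (3.1) gives
$$
\langle\Psi,e^{-TH^\beta}\Psi\rangle\le C_f\,e^{C\beta^2T}\big\langle|\psi|\otimes\Omega,e^{-TH_0}|\psi|\otimes\Omega\big\rangle\le C_\Psi\,e^{-T(\Sigma-C\beta^2)} .
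$$
These vectors $\Psi$ form a total set, so $H^\beta\ge\Sigma-C\beta^2$. Thus $E(p)\ge\Sigma+\beta p-C\beta^2$. Optimizing in $\beta$ gives the lower bound, and the other claims follow from the continuity of $E$. ∎

Let $H^\circ$ be the Hamiltonian on $L^2(\mathbb R^d)\otimes\mathcal F$ without any guide, and let $\Sigma^\circ=\inf\sigma(H^\circ)$. In the soft and leaky cases,
$$
\Sigma\le\Sigma^\circ+e_0<\Sigma^\circ .\tag{3.2}
$$
This is the averaging argument of [14, 19]. Let $\Psi^{(z)}$ be a normalized $\Psi$ with particle and field both translated by $(0,z)$. Then $\int\|\varphi_0\Psi^{(z)}\|^2dz=1$ and $\int H_0[\varphi_0\Psi^{(z)}]\,dz=H^\circ[\Psi]+e_0$. The cross term drops out because $\int\varphi_0\nabla\varphi_0=0$.

### 3.2. Compactness

The following argument is essentially that of Gérard [12].

**Lemma 3.2.** *(a) $\Sigma$ is an isolated eigenvalue of $H(0)$ of finite multiplicity.*

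*(b) If $\gamma'(-\infty)\ne-\gamma'(\infty)$ and $E_\gamma<\Sigma$, then $E_\gamma$ is an isolated eigenvalue of $H_\gamma$ of finite multiplicity.*

*Proof.* Write $H$ for the operator and $E$ for the bottom of its spectrum. In case (a), $x$ stands for $(0,y)$. If the claim fails, there are orthonormal vectors $\Psi_j\in\operatorname{Ran}1_{[E,E+1/j]}(H)$.

We first show that these vectors are localized. In case (b), choose a partition $\chi_0^2+\chi_+^2+\chi_-^2=1$ with gradients $O(1/\rho)$. Here $\chi_0$ is supported in $\{|x|\le\rho\}$, and each of $\chi_\pm$ meets only one straight end of the guide. Since $v\ge0$, we have $H[\chi_\pm\Psi]\ge\Sigma\|\chi_\pm\Psi\|^2$. The IMS formula gives
$$
\limsup_j\|1_{|x|>\rho}\Psi_j\|^2\le C\rho^{-2}.
$$
In case (a) this is trivial for hard guides. Otherwise it follows from the IMS formula in $y$ and (3.2).

The pull-through formula reads
$$
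a(k)\Psi_j=-g\,G(k)R(k)e^{-ik\cdot x}\Psi_j+R(k)\,a(k)(H-E)\Psi_j .
$$
Here $R(k)=(H(-k_1)-E+\omega(k))^{-1}$ in case (a), and $R(k)=(H-E+\omega(k))^{-1}$ in case (b). In both cases $R(k)$ is norm continuous and $\|R(k)\|\le1/m$. The last term tends to zero in $L^2(dk)$, since $N\le C(H-E+1)$.

The operator-valued function $G(k)R(k)e^{-ik\cdot x}1_{|x|\le\rho}$ is square integrable in Bochner's sense. It can therefore be approximated by finite sums $\sum_if_i(k)B_i$, with $f_i\in L^2$ and $B_i$ bounded. Let $\Pi$ be the projection onto the span of the $f_i$. Choosing first $\rho$ and then the approximation, we make $\limsup_jd\Gamma(1-\Pi)[\Psi_j]$ as small as we wish.

Thus, for suitable $\rho$, $\Pi$ and $n_0$, the operator $1_{|x|\le\rho}\,\Gamma(\Pi)\,1_{N\le n_0}$ maps $\Psi_j$ to a vector of norm at least $1/2$ for large $j$. By Rellich's theorem this operator is compact on the form domain. But $\Psi_j\to0$ weakly in the form domain, a contradiction. ∎

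By the Perron–Frobenius theorem, $\Sigma$ is a simple eigenvalue of $H(0)$, with a strictly positive eigenvector $\Psi_0$. We normalize it so that its vacuum component $\varphi(y)=\langle\Omega,\Psi_0(y)\rangle$ has norm one.

From here until Section 6 the cross-section is hard or soft. The operators $e^{\zeta\langle y\rangle}H(0)e^{-\zeta\langle y\rangle}$ form an analytic family of type (B) in $(g,\zeta)$. By analytic perturbation theory and [4], near every real $g$ both $\Sigma$ and $e^{\zeta\langle y\rangle}\varphi\in H^1_0(S)$ are analytic in $g$, for some $\zeta>0$.

### 3.3. Elimination of the bosons

Let $\widehat H_0$ be the compression of $H_0$ to $L^2(\mathbb R\times S)\otimes\Omega^\perp$, and put $\Lambda^2=1-\Delta+H_f$. Its fibers $\widehat H(p)$ stay uniformly above $\Sigma$. For $p=0$ this holds because $\Sigma$ is simple and isolated and $\varphi\ne0$. For small $p$ it follows by continuity, and for the remaining $p$ from Lemma 3.1. Since also $\widehat H_0\ge\frac12\Lambda^2-C$, we obtain
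$$
\widehat H_0-\Sigma\ge c\Lambda^2.\tag{3.3}
$$
Put $K_0=-\Delta-v$ and $(A_0\psi)(x)=\psi(x)a^*(G_x)\Omega$. Define
$$
R_0=(\widehat H_0-\Sigma)^{-1},\qquad M_0=A_0^*R_0A_0,\qquad F_0=K_0-\Sigma-g^2M_0 .
$$
Completing the square gives, for $\widehat\Psi$ with no vacuum component,
$$
(H_0-\Sigma)[\psi\otimes\Omega+\widehat\Psi]=F_0[\psi]+(\widehat H_0-\Sigma)[\widehat\Psi+gR_0A_0\psi].\tag{3.4}
$$
Decompose $\psi\in H_0^1(\mathbb R\times S)$ as $\psi=f(s)\varphi(y)+\psi_\perp$, with $\psi_\perp(s,\cdot)\perp\varphi$. Set $\mathcal E(\psi)=\|f'\|^2+\|\psi_\perp\|_{H^1}^2$.

**Lemma 3.3.** *We have $F_0[\psi]\ge c\,\mathcal E(\psi)$ and $F_0[f\varphi]\le C\|f'\|^2$.*

*Proof.* The fibers of $F_0$ are $F(p)=p^2+h-\Sigma-g^2M(p)$. The function $M(p)$ is uniformly bounded and analytic near $0$, and it is even by reflection symmetry. Hence $\|F(p)-F(0)\|\le Cp^2$.

By (3.4), $F(p)[\chi]$ is the minimum of $(H(p)-\Sigma)[\Psi]$ over all $\Psi$ with vacuum component $\chi$. Therefore $F(0)\varphi=0$, which gives the upper bound. It also follows that $F(0)\ge c$ on $\varphi^\perp$ and, by Lemma 3.1, that $F(p)\ge c\min\{p^2,1\}$.

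Since $F(p)\ge p^2-\Delta_y-C$, these bounds improve to $F(0)\ge c(1-\Delta_y)$ on $\varphi^\perp$ and $F(p)\ge cp^2$. A convex combination of the latter with $F(p)\ge F(0)-Cp^2$ yields $F(p)\ge c\,(p^2+F(0))$. ∎

## 4. Weakly bent guides

### 4.1. Straightening

Let $\operatorname{supp}\kappa\subset[-L,L]$ and $\vartheta(s)=\int_{-\infty}^s\kappa$. After a Euclidean motion we have $\gamma(s)=(s,0)$ for $s\le-L$, and $\gamma'=(\cos\theta\vartheta,\sin\theta\vartheta)$.

Choose $u_0$ such that $|u|\le u_0$ on $S$ (hard case) or on $\operatorname{supp}v$ (soft case). Fix $\eta\in C_0^\infty(-1,1)$ with $\int\eta=1$. Fix a smooth $\ell$ with $0\le\ell(u)\le|u|$ that vanishes for $|u|\le u_0$ and equals $|u|$ for large $|u|$. Define $\Phi:\mathbb R^d\to\mathbb R^d$, leaving $y_2$ unchanged, by
$$
\Phi(s,u)=\gamma(s)+u\int n\big(s+\ell(u)t\big)\,\eta(t)\,dt .
$$
For $|u|\le u_0$ this is the tubular map. It is a rigid motion on each of the two components of the complement of
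$$
Z=\{x:\ |s|\le L+|u|\}.
$$
For $j=0,1$ we have $\int|\kappa^{(j)}(s+\ell t)\eta(t)|\,dt\le C/(1+\ell)$. Therefore
$$
\|D\Phi-1\|_\infty+\|D^2\Phi\|_\infty\le C|\theta|,
$$
and $\Phi$ is a diffeomorphism for small $\theta$. In the same norms, $\Phi=\mathrm{id}+\theta\xi+O(\theta^2)$, where
$$
\xi(s,u)=\Big(-u\int\vartheta(s+\ell(u)t)\,\eta(t)\,dt,\ \int_{-\infty}^s\vartheta\Big).
$$
The strain $\varepsilon=\frac12(D\xi+D\xi^{\mathsf T})$ is bounded and supported in $Z$. Its only non-zero entries are $\varepsilon_{ss}$ and $\varepsilon_{su}=\varepsilon_{us}$, and
$$
\int\varepsilon_{ss}(s,u)\,ds=-u .\tag{4.1}
$$

Let $J=\det D\Phi$. The unitary map $\Psi\mapsto J^{1/2}\Psi\circ\Phi$ transforms $H_\gamma$ into
$$
H_\theta=K_\theta+H_f+g\,\phi(\Phi(x)),\qquad K_\theta[\psi]=\int\big|D\Phi^{-\mathsf T}(\nabla\psi-\tfrac12\psi\nabla\log J)\big|^2-v|\psi|^2,
$$
acting on $L^2(\mathbb R\times S)\otimes\mathcal F$. The coefficients of $K_\theta-K_0$ are supported in $Z$. Up to terms uniformly of order $\theta^2$, they are those of $\theta\dot K$, where
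$$
\dot K[\psi]=-2\int\nabla\bar\psi\cdot\varepsilon\,\nabla\psi-\frac12\int\nabla\varepsilon_{ss}\cdot\nabla|\psi|^2 .
$$
Let $\chi\in H_0^1(S)$ with $\langle y\rangle\chi\in H^1$. By (4.1), the second integral for $\psi=e^{-ips}\chi(y)$ is a multiple of $\int_S\partial_u|\chi|^2=0$. Hence
$$
\dot K[e^{-ips}\chi]=2p^2\langle\chi,u\chi\rangle+p\,q(\chi),\tag{4.2}
$$
where $q(\chi)$ does not depend on $p$. In particular, $\dot K[\varphi]=0$. This is why the bare particle does not feel the curvature to first order.

### 4.2. Locality of the self-energy

**Lemma 4.1.** *For small $\theta$ we have $\widehat H_\theta-\Sigma\ge c\Lambda^2$. Moreover, there is $\delta>0$ such that $R_\theta=(\widehat H_\theta-\Sigma)^{-1}$ satisfies*
$$
\big\|\Lambda\,e^{t|x-z|}R_\theta\,e^{-t|x-z|}\Lambda\big\|\le C,\qquad z\in\mathbb R^d,\quad|t|\le5\delta.\tag{4.3}
$$

*Proof.* Replacing $K_\theta$ by $K_0$ costs at most $C|\theta|\Lambda^2$. Next apply the IMS formula with a partition of unity into balls of radius $\rho$. On each ball, a translation of the field replaces $\Phi$ by a map within $C|\theta|\rho$ of the identity. Since $\|G_x-G_{x'}\|\le C|x-x'|$, the bound (3.3) gives
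$$
\widehat H_\theta-\Sigma\ge(c-C|\theta|\rho-C\rho^{-2})\Lambda^2 .
$$
Fix $\rho$ large and then take $\theta$ small.

Conjugation by $e^{w}$, with $w$ bounded and Lipschitz, changes the form by at most $C\|\nabla w\|_\infty\Lambda^2$ if $\|\nabla w\|_\infty\le1$. Truncating $w=t|x-z|$ and passing to the limit gives (4.3). ∎

Define $A_\theta$, $M_\theta$ and $F_\theta$ as in Section 3.3, with $G_{\Phi(x)}$, $R_\theta$ and $K_\theta$ in place of $G_x$, $R_0$ and $K_0$. Then (3.4) holds with $\theta$ in place of $0$. Let $1_z$ be the indicator of the unit cube centered at $z\in\mathbb Z^d$, and let $\varrho(x)=\operatorname{dist}(x,Z)$.

**Lemma 4.2.** *For all $z,z'\in\mathbb Z^d$,*
$$
\|1_{z'}(M_\theta-M_0)1_z\|\le C|\theta|\,e^{-\delta(\varrho(z)+\varrho(z')+|z-z'|)}.\tag{4.4}
$$

*Proof.* By Euclidean invariance of the field, $M_\theta$ is unchanged if $\Phi$ is replaced by $\Phi_z=\mathsf E_z^{-1}\circ\Phi$ for a rigid motion $\mathsf E_z$. For $z\notin Z$, let $\mathsf E_z$ be the motion that agrees with $\Phi$ near $z$. For $z\in Z$, let it be the translation by $\Phi(z)-z$.

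In both cases $|\Phi_z(x)-x|\le C|\theta||x-z|$. Both $\Phi_z(x)-x$ and $1_Z(x)$ vanish for $|x-z|<\varrho(z)$. Hence
$$
|\Phi_z(x)-x|+|\theta|1_Z(x)\le C|\theta|\,e^{-2\delta\varrho(z)+3\delta|x-z|}.\tag{4.5}
$$
We use $\Phi_z$ in the identity
$$
M_\theta-M_0=(A_\theta-A_0)^*R_\theta A_\theta+A_0^*R_0(A_\theta-A_0)-A_0^*R_0(\widehat H_\theta-\widehat H_0)R_\theta A_\theta .\tag{4.6}
$$
Each term contains one difference. That difference is local in $x$, and it is bounded by a constant times (4.5), relative to $\Lambda^2$ in the last term. By (4.3),
$$
\|e^{2\delta|x-z|}(M_\theta-M_0)1_z\|\le C|\theta|e^{-2\delta\varrho(z)} .
$$
Since $\varrho(z')\le\varrho(z)+|z-z'|$, this implies (4.4). ∎

Now use (4.6) with $\Phi$ itself, for which $|\Phi(x)-x|\le C|\theta|\langle x\rangle$. By (4.3) and dominated convergence, $\theta^{-1}(M_\theta-M_0)$ converges as $\theta\to0$, between compactly supported vectors, to
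$$
\dot M=\dot A^*R_0A_0+A_0^*R_0\dot A-A_0^*R_0(\dot K+g\dot\phi)R_0A_0 .\tag{4.7}
$$
Here $\dot A$ and $\dot\phi$ are obtained from $A_0$ and $\phi$ by replacing $G_x$ with $-ik\cdot\xi(x)\,G_x$. Regarding $\varphi$ as a function on $\mathbb R\times S$, we define
$$
b(g)=-\sum_{z,z'}\langle1_{z'}\varphi,\dot M\,1_z\varphi\rangle .\tag{4.8}
$$
Since $\varrho(x)\ge(|s|-L-|u|)/\sqrt2$, we have
$$
\int e^{-2\delta\varrho(s,y)}(1+|s|)\,ds\le C(1+u^2).\tag{4.9}
$$
Together with (4.4) and the decay of $\varphi$, this shows that the sum (4.8) converges absolutely.

**Lemma 4.3.** *The function $b$ is real analytic and does not depend on $\kappa$.*

*Proof.* For real $g$, the form $\dot M$ is symmetric and $\varphi$ is real, so $b$ is real. Now let $g$ be complex and close to a given real value. The real part of $\widehat H_\theta-\Sigma(g)$ is still bounded below by $c\Lambda^2$, so (4.3) and (4.4) hold uniformly. Written with the bilinear pairing, each term of (4.8) is analytic in $g$, and the sum converges uniformly.

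The formulas for $\xi$, $\dot M$ and (4.8) make sense for every $\kappa\in C_0^\infty(\mathbb R)$, and they are linear in $\kappa$. Our bounds are uniform on bounded subsets of $C_0^\infty(\mathbb R)$, so (4.8) defines a distribution in $\kappa$. It equals $-\lim_j\dot M[f_j\varphi]$ for any uniformly bounded, compactly supported $f_j$ that converge to $1$ pointwise. A translation of $\kappa$ translates $\xi$, so this distribution is translation invariant. It is therefore a constant multiple of $\int\kappa$. ∎

### 4.3. Proof of Theorem 2.1

Let $B=F_\theta-F_0$ and $\|\psi\|_*^2=\int e^{-2\delta\varrho}(|\psi|^2+|\nabla\psi|^2)$. Lemma 4.2 and Schur's test give
$$
|B[\psi,\psi']|\le C|\theta|\,\|\psi\|_*\|\psi'\|_* .
$$
So $B$ extends to functions with finite $\|\cdot\|_*$, and $\varphi$ is one of them by (4.9). From $\dot K[\varphi]=0$, (4.8) and dominated convergence,
$$
B[\varphi]=g^2b(g)\,\theta+o(\theta).\tag{4.10}
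$$

(i) Write $\psi=f(0)\varphi+\psi_1$. We have $|f(s)-f(0)|^2\le|s|\,\|f'\|^2$, so (4.9) gives $\|\psi_1\|_*^2\le C\mathcal E(\psi)$. By Lemma 3.3, for small $\theta$,
$$
\begin{aligned}
F_\theta[\psi]&\ge(c-C|\theta|)\,\mathcal E(\psi)+|f(0)|^2B[\varphi]-C|\theta|\,|f(0)|\,\mathcal E(\psi)^{1/2}\\
&\ge\tfrac c2\,\mathcal E(\psi)+|f(0)|^2\big(g^2b(g)\theta+o(\theta)\big).
\end{aligned}
$$
If $b(g)\theta>0$ and $\theta$ is small, this is positive for every $\psi\ne0$. By (3.4) and Lemma 4.1, $(H_\theta-\Sigma)[\Psi]>0$ for every $\Psi\neq0$. So $H_\gamma\ge\Sigma$, and $\Sigma$ is not an eigenvalue.

Conversely, Weyl sequences for $H_0$ with compact support in $x$ can be translated into a straight end of the guide. Hence $[\Sigma,\infty)\subset\sigma(H_\gamma)$, by Lemma 3.1.

(ii) Let $f\in C_0^\infty(\mathbb R)$ equal $1$ near $0$, and put $\psi_\rho=f(s/\rho)\varphi$. As $\rho\to\infty$, we have $F_0[\psi_\rho]\le C/\rho$ and $\|\psi_\rho-\varphi\|_*\to0$. Hence $F_\theta[\psi_\rho]\to B[\varphi]$, which is negative by (4.10). Now (3.4) gives $E_\gamma<\Sigma$, and Lemma 3.2(b) completes the proof. ∎

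## 5. The coefficient at zero coupling

Put $\nu=k_1^2+\omega(k)$, $r=(h-e_0+\nu)^{-1}$, and $\chi_k=e^{-ik_\perp\cdot y}\varphi_0$.

**Proposition 5.1.** *We have*
$$
b(0)=2\int G(k)^2k_1^2\,\Big\{\langle r\chi_k,u\,r\chi_k\rangle-\operatorname{Re}\langle u\chi_k,r^2\chi_k\rangle\Big\}\,dk .\tag{5.1}
$$

*Proof.* For $g=0$ we have $\Sigma=e_0$ and $\varphi=\varphi_0$. On the one-boson sector, $R_0$ acts as $(K_0-e_0+\omega(k))^{-1}$. This operator maps $e^{-ik\cdot x}\varphi_0$ to $e^{-ik_1s}r\chi_k$, and $r\chi_k$ is even in $k_1$. By (4.2), the last term of (4.7) contributes
$$
\int G^2\,\dot K[e^{-ik_1s}r\chi_k]\,dk=2\int G^2k_1^2\,\langle r\chi_k,u\,r\chi_k\rangle\,dk
$$
to $b(0)$.

For the other two terms let $z=x-x'$, with first component $\sigma$. The operator $(K_0-e_0+\omega)^{-1}$ has a kernel $\mathcal G_\omega(\sigma,y,y')$ that is even in $\sigma$ and satisfies $0\le\mathcal G_\omega\le\mathcal G_m$. The two terms together have the kernel
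$$
\int G^2\,\mathcal G_\omega(\sigma,y,y')\;\big(\xi(x)-\xi(x')\big)\cdot\nabla_z\mathcal J(z)\,dk,
$$
where $\mathcal J(z)$ is the average of $e^{ik\cdot z}$ over the directions of $k$. Since $\mathcal J$ is radial, $\nabla\mathcal J=j(|z|)\,z$ with $|j(|z|)|\,|z|\le|k|$. Moreover,
$$
z\cdot(\xi(x)-\xi(x'))=\int_0^1z\cdot\varepsilon(x'+tz)\,z\,dt .
$$
As $\varepsilon$ is bounded and supported in $Z$, the kernel is absolutely integrable against $\varphi_0(y)\varphi_0(y')$.

We integrate first over $s'$, keeping $\sigma$ fixed. By (4.1), the last display becomes $-\frac12(u+u')\sigma^2$, plus a term that is odd in $\sigma$ and drops out. Now $\sigma^2j=\sigma\partial_\sigma\mathcal J$, and
$$
\int\mathcal G_\omega(\sigma,y,y')\,\sigma\partial_\sigma e^{ik_1\sigma}\,d\sigma=k_1\partial_p\big|_{p=k_1}(h-e_0+\omega+p^2)^{-1}(y,y')=-2k_1^2\,r^2(y,y').
$$
So these two terms contribute $-2\int G^2k_1^2\operatorname{Re}\langle u\chi_k,r^2\chi_k\rangle\,dk$ to $b(0)$. ∎

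*Proof of Theorem 2.2.* The right side of (5.1) does not change when the cross-section is translated, so we may assume $\bar y=0$. After rescaling $y$, the number $b_\lambda(0)$ is $\lambda$ times the right side of (5.1), with
$$
\chi_k=e^{-i\lambda k_\perp\cdot y}\varphi_0,\qquad r=\nu^{-1}\Pi_0+r',\qquad r'=\lambda^2(h-e_0+\lambda^2\nu)^{-1}(1-\Pi_0).
$$
Here $\Pi_0$ is the projection onto $\varphi_0$. We have
$$
\|r'\|\le\min\{C\lambda^2,\nu^{-1}\},\qquad\|u\,r'\chi_k\|\le C\lambda^2,\qquad\|(1-\Pi_0)\chi_k\|\le\min\{1,C\lambda|k|\}.
$$
The second bound follows by commuting $u$ through $(h-e_0+\Pi_0+\lambda^2\nu)^{-1}$.

Let $y$ and $y'$ be independent with density $\varphi_0^2$. Since $\langle\varphi_0,u\varphi_0\rangle=0$, the braces in (5.1) equal
$$
\nu^{-2}\,\mathbb E\big[u\,\big(1-\cos(\lambda k_\perp\cdot(y-y'))\big)\big]+O\big(\lambda^2\nu^{-1}\min\{1,\lambda|k|\}\big).
$$
Divided by $\lambda^2$, the expectation is bounded by $C|k|^2$ and converges to $\frac12\mathbb E[u\,(k_\perp\cdot y)^2]$. Since $k_1^2\le\nu$ and $\nu\ge m$, dominated convergence applies and the error term disappears. Averaging over the direction of $k_\perp$ turns $\mathbb E[u(k_\perp\cdot y)^2]$ into $k_2^2\mu$. ∎

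## 6. Leaky wires

This section proves Theorem 2.4. By Lemma 3.2(b) it suffices to show that $E_\gamma<\Sigma$. Define $\tau_\gamma\Psi=\langle\Omega,\Psi(\gamma(\cdot))\rangle\in L^2(\mathbb R)$ and, for $E<E_\gamma$, the bounded operator
$$
T_\gamma(E)=1+\alpha\,\tau_\gamma(H_\gamma-E)^{-1}\tau_\gamma^* .
$$
The index $0$ refers to the straight line.

**Lemma 6.1.** *For every interval $I$ of length one, $\langle1_I,T_0(E)1_I\rangle\to\infty$ as $E\nearrow\Sigma$.*

*Proof.* The trace $\Psi_0(0)$ on the wire is non-negative. It is not zero, since otherwise $\Sigma\ge\Sigma^\circ$, contrary to (3.2). Hence $\varphi(0)>0$.

We use the product of a real function and a fiber state as a trial vector, as in [17, Section 4] and [1]. Let $\Psi_\rho=e^{-isP_f}f(s/\rho)\Psi_0$, with $f\in C_0^\infty(\mathbb R)$ real and equal to $1$ near $0$. The cross term vanishes because $\int ff'=0$, so
$$
(H_0-E)[\Psi_\rho]\le C\big(\rho^{-1}+\rho\,(\Sigma-E)\big).
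$$
For large $\rho$ we also have $\langle1_I,\tau_0\Psi_\rho\rangle=\varphi(0)$. The Cauchy–Schwarz inequality with $\rho=(\Sigma-E)^{-1/2}$ gives $\langle1_I,T_0(E)1_I\rangle\ge c\,(\Sigma-E)^{-1/2}$. ∎

Let $p_t(r)=(4\pi t)^{-1}e^{-r^2/4t}$, and define
$$
\mathcal G(s,s')=\alpha\int_0^1e^{Et}p_t(|s-s'|)\,dt,\qquad D(s,s')=\alpha\int_0^1e^{Et}\big(p_t(|\gamma(s)-\gamma(s')|)-p_t(|s-s'|)\big)dt .
$$
Since $|\gamma(s)-\gamma(s')|\le|s-s'|$, we have $D\ge0$. We write $\succeq$ for the pointwise order of kernels.

**Lemma 6.2.** *For $E<\min\{E_\gamma,\Sigma\}$ we have $T_0\succeq\mathcal G\,T_0\succeq0$ and $T_\gamma\succeq\sum_{n\ge0}T_0(DT_0)^n$.*

*Proof.* For very negative $E$, expand the resolvent in powers of $V_\gamma$ and apply the Feynman–Kac formula for $H^\circ$. With $x_j=\gamma(s_j)$, the $n$-th term of the kernel of $T_\gamma-1$ at $(s_0,s_n)$ is
$$
\alpha^n\!\!\int\limits_{0=t_0<\dots<t_n}\!\!\!\!dt_1\cdots dt_n\,e^{Et_n}\!\int ds_1\cdots ds_{n-1}\prod_{j=1}^np_{t_j-t_{j-1}}(|x_j-x_{j-1}|)\;\mathbb E\big[e^{\mathcal W_{t_n}}\,\big|\,X_{t_j}=x_j,\ 0\le j\le n\big].
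$$
By uniqueness of Laplace transforms, the sum of these non-negative terms represents $T_\gamma-1$ for all $E<E_\gamma$.

The identity
$$
\omega^{-1}e^{-t\omega}=\int_0^\infty(\pi\lambda)^{-1/2}e^{-t^2/4\lambda-\lambda\omega^2}d\lambda
$$
shows that $W(t,\cdot)$ is a positive mixture of centered Gaussians. Expanding $e^{\mathcal W}$ therefore writes $T_\gamma$ as an integral of positive weights over *diagrams*. A diagram consists of the contacts $(t_j,s_j)$ and a finite set of boson lines. A boson line is a time interval $[t,t']\subset[0,t_n]$ carrying a factor $e^{-\lambda|X_t-X_{t'}|^2}$. The summand $1$ is the diagram with a single contact.

Integrate out the positions at the endpoints of the lines one at a time, using
$$
\int_{\mathbb R^2}e^{-\sum_i\beta_i|x-z_i|^2}dx=\frac\pi\beta\,\exp\Big(-\frac1\beta\sum_{i<l}\beta_i\beta_l|z_i-z_l|^2\Big),\qquad\beta=\sum_i\beta_i .
$$
The weight of a diagram then takes the form $C\exp(-\sum_{j<l}c_{jl}|x_j-x_l|^2)$, where $C$ and $c_{jl}\ge0$ do not depend on the $x_j$. So every diagram weighs at least as much for $\gamma$ as for the straight line.

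Call a gap $(t_{j-1},t_j)$ *free* if it meets no boson line. At a free gap, the weight factorizes into the diagram before it, the heat kernel of the gap, and the diagram after it. Keeping only the diagrams whose first gap is free and shorter than $1$ gives $T_0\succeq\mathcal GT_0$.

For the second inequality, bound the blocks between consecutive free gaps below by their straight weights. Do the same for free gaps of length at least $1$. On each shorter free gap, write the heat kernel as its straight value plus the non-negative difference, and multiply out. The terms are indexed by diagrams with some short free gaps marked, namely those that carry the difference. Cutting at the marked gaps is a bijection onto sequences of arbitrary diagrams separated by marked gaps. The terms with $n$ marks therefore sum to $T_0(DT_0)^n$. ∎

*Proof of Theorem 2.4.* Suppose that $E_\gamma\ge\Sigma$. Choose $L$ such that $\gamma$ is not a straight segment on $[-L,L]$, and put $I=[-L-1,-L]$ and $I'=[L,L+1]$. On $I\times I'$ we have $|\gamma(s)-\gamma(s')|<|s-s'|$. So there is $\epsilon>0$ such that $D\ge\epsilon$ on $I\times I'$ and $\mathcal G\ge\epsilon$ on $I'\times I$, for all $E\in[\Sigma-1,\Sigma)$. By Lemma 6.2,
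$$
DT_0\succeq D\,\mathcal G\,T_0\succeq\epsilon^2\,|1_I\rangle\langle1_I|\,T_0,
$$
and hence
$$
\langle1_I,T_\gamma(E)1_I\rangle\ge\sum_{n\ge0}\epsilon^{2n}\langle1_I,T_0(E)1_I\rangle^{n+1}.
$$
By Lemma 6.1 the series diverges when $E<\Sigma$ is close to $\Sigma$. This contradicts the boundedness of $T_\gamma(E)$. ∎

## Appendix A. Two skew cross-sections

*A soft example in $d=2$.* Let $0\le\rho_0\in C_0^\infty(\mathbb R)$ with $\rho_0\ne0$. Put $\rho=\rho_0+\frac12\rho_0(\cdot-l)$ and $f=e^{-|\cdot|}*\rho$. Then $-f''+f=2\rho$. So $v=2\rho/f$ is non-negative, smooth and compactly supported, and $f>0$ is the ground state of $-\partial_u^2-v$.

As $l\to\infty$, the law of $u/l$ under $f^2/\|f\|^2$ converges, with all moments, to $\frac45\delta_0+\frac15\delta_1$. Hence $\mu/l^3\to12/125$, and $\mu\neq0$ for large $l$.

*A hard example in $d=3$.* Let $S=\{0<q_2<q_1<1\}$, with Euclidean coordinates $u=(q_1-q_2)/\sqrt2$ and $y_2=(q_1+q_2-1)/\sqrt2$. Then
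$$
\varphi_0^2=4\,(\sin\pi q_1\,\sin2\pi q_2-\sin2\pi q_1\,\sin\pi q_2)^2 .
$$
This is the uniform density $2$ plus a rational linear combination of functions $\cos(j\pi q_1)\cos(l\pi q_2)$ with integers $(j,l)\ne(0,0)$. The integral over $S$ of such a function against a rational polynomial in $q_1,q_2$ lies in $\pi^{-1}\mathbb Q[\pi^{-1}]$.

Hence $2^{3/2}\mu$ is a polynomial in $1/\pi$ with rational coefficients. Its constant term is the corresponding value for the uniform density, namely $\frac1{135}-\frac1{45}=-\frac2{135}$. Since $\pi$ is transcendental, $\mu\ne0$.
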